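# Distinguishing charged black holes in nonlinear and Maxwell's electrodynamics from a single scattering cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies have found that regular and Reissner–Nordström black holes can scatter scalar waves almost identically, and have suggested that the two may be indistinguishable. We prove that the differential scattering cross section, known at one arbitrary frequency on an arbitrarily small interval of angles, determines the metric everywhere outside the event horizon. No phase information is needed, and the field may be massless or massive. The result holds for static, spherically symmetric black holes with one metric function, analytic at infinity, under a mild bound on its $1/r^2$ coefficient. The proof rests on a log-periodic modulation of the forward peak, which absorption forces to be present. We also derive closed formulas, exact in frequency and charge, for the leading small-angle differences between the Ayón-Beato–García and Reissner–Nordström cross sections.

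## I. Introduction

A distant observer can probe a black hole (BH) through the waves that it deflects. The basic observable is the differential scattering cross section (SCS), which has been computed for many fields and geometries (cf., e.g., Ref. [1]). It is natural to ask how much of the geometry this observable retains.

The question matters particularly for regular BHs (RBHs), such as the solution of Ayón-Beato and García (ABG) [2], which is sourced by nonlinear electrodynamics. De Paula, Leite and Crispino [3] computed its SCS numerically for massless scalar waves. For low and moderate charges they found it very close, at all angles, to that of a Reissner–Nordström (RN) BH with the same glory impact parameter. They concluded that scalar waves may fail to tell the two apart. Similar agreement has since been reported for massive fields up to nearly extreme charges [4] and for Frolov BHs [5], and a rougher one in higher dimensions [6]. These works compare particular models at sampled parameter values. They leave open whether some tuning, or some other metric, makes the agreement exact.

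The uniqueness theorems known to us do not settle this. Those at fixed energy for de Sitter BHs [7] and for potentials [8, 9] start from complex scattering data, whereas the SCS is only a modulus. A recent theorem of Nicoleau [10] does start from cross sections, but it concerns repulsive short-range potentials in the semiclassical limit, and recovers only the classically accessible region. At finite wavelength the missing phase is a real obstacle: when there is absorption, a continuum of amplitudes generally shares the same cross section [11].

We consider the line element

$$ds^2=f\,dt^2-f^{-1}dr^2-r^2(d\theta^2+\sin^2\theta\,d\varphi^2).\tag{1}$$

We call $f(r)$ *admissible* if it is smooth on $[r_h,\infty)$, is positive for $r>r_h$, has a zero of finite order at $r_h>0$, and is given for large $r$ by a convergent series

$$f=1+\sum_{j\ge1}f_j\,r^{-j},\qquad f_1=-2M<0.\tag{2}$$

Extreme horizons are allowed, and analyticity is required only at large $r$. The Bardeen and Hayward BHs are admissible, and so are

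$$f^{\rm RN}=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad f^{\rm ABG}=1-\frac{2Mr^2}{(r^2+Q^2)^{3/2}}+\frac{Q^2r^2}{(r^2+Q^2)^2},\tag{3}$$

for $|Q|\le M$ and $|Q|\le Q_{\rm ext}\approx0.6341M$, respectively. All four satisfy $f_2<5M^2$.

We show that, under this last condition, the SCS at any one frequency singles out $f$ among all admissible functions. The Newtonian forward peak serves as a phase reference, an idea familiar from Coulomb–nuclear interference [12]. Here, however, the reference wave is itself unknown, and we must also prove that there is something for it to interfere with. The use of the forward singularity to recover a long-range tail follows Weder and Yafaev [9], and the treatment of angular momentum as a spectral parameter follows Daudé and Nicoleau [7, 8].

Section II develops the semiclassical series for the phase shifts. Section III turns it into exact statements about the scattering amplitude. Section IV contains the uniqueness theorem and the comparison of ABG with RN, and Sect. V concludes. We set $G=c=\hbar=1$. From now on $c$ and $C$ denote positive constants, independent of the angular momentum, which may change from line to line.

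## II. Semiclassical Scattering

### A. Series for large angular momentum

A scalar field of mass $\mu\ge0$ and frequency $\omega>\mu$ has modes $r^{-1}\Psi(r)P_l(\cos\theta)e^{-i\omega t}$, where

$$\frac{d^2\Psi}{dr_\star^2}+(\omega^2-V)\Psi=0,\qquad V=f\left(\mu^2+\frac{f'}{r}+\frac{l(l+1)}{r^2}\right),\tag{4}$$

and $dr=f\,dr_\star$. We define

$$k=\sqrt{\omega^2-\mu^2},\qquad\gamma=\frac{M(\omega^2+k^2)}{k},\qquad\lambda=\frac1\epsilon=l+\frac12,\qquad x=k\epsilon r.$$

The function $v=\sqrt f\,\Psi$ obeys

$$\epsilon^2v_{xx}=Uv,\qquad U=\frac{x^{-2}-N^2}{f}+\frac{\epsilon^2Z}{x^2},\tag{5}$$

where

$$N^2=\frac{\omega^2/f-\mu^2}{k^2},\qquad Z=-\frac1{4f}+\frac{rf'}{f}+\frac{r^2(\sqrt f)''}{\sqrt f}.$$

The functions $f$, $N$ and $Z$ are analytic in $u=1/r=k\epsilon/x$ near $u=0$. Hence $U=\sum\epsilon^nU_n(x)$, with $U_0=x^{-2}-1$, $U_1=-2\gamma/x+2Mk/x^3$, and $|U_n|\le C^n|x|^{-2}$ for $n\ge2$ and $|x|\ge1/4$.

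As in the complex WKB method [13], we solve the Riccati equation $\epsilon y'+y^2=U$ by a formal series $y=\sum\epsilon^ny_n(x)$:

$$y_0=-\frac{\sqrt{1-x^2}}{x},\qquad 2y_0y_n=U_n-y_{n-1}'-\sum_{j=1}^{n-1}y_jy_{n-j}.\tag{6}$$

The $y_n$ are holomorphic away from $x=0$ and the real cuts $|x|\ge1$, and are real on $(0,1)$. As ${\rm Im}\,x\to\pm\infty$, we have $y_0=\pm i+O(x^{-2})$ and $y_1=\pm i\gamma/x+O(x^{-2})$, while $y_1'$ and all further $y_n$ are $O(x^{-2})$. A primitive of $-y_0$ is

$$X(x)=\sqrt{1-x^2}-\ln\frac{1+\sqrt{1-x^2}}{x}.$$

To bound the growth in $n$ we use Nagumo norms [14]. Let $d(x)$ be the distance to the boundary of the strip $|{\rm Re}\,x-1/2|<1/4$, and let $\|g\|_n=\sup d^n|g|$ over the strip. Cauchy's estimate gives $\|g'\|_{n+1}\le e(n+1)\|g\|_n$. With $Y_1=1$ and $Y_n=\|x^2y_n\|_n/n!$ for $n\geq2$, Eq. (6) yields

$$Y_n\le C\Big(C^n+Y_{n-1}+\sum_{j=1}^{n-1}Y_jY_{n-j}\Big).$$

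Thus $\sum Y_nt^n$ is majorized by the solution, analytic and vanishing at $t=0$, of $Y=t+C[C^2t^2/(1-Ct)+tY+Y^2]$. On the line $L$ given by ${\rm Re}\,x=1/2$, oriented upwards, it follows that

$$|y_n|+|y_n'|\le C^nn!\,|x|^{-2}\qquad(n\ge2).\tag{7}$$

We can therefore define real numbers

$$\phi_n=-i\int_Ly_{n+1}\,dx,\qquad|\phi_n|\le C^nn!\qquad(n\ge1).\tag{8}$$

They will be the coefficients of $\lambda^{-n}$ in twice the phase shift.

Since $U(-x,-\epsilon)=U(x,\epsilon)$, the series $y(-x,-\epsilon)$ also solves the Riccati equation. Let $p=\sum\epsilon^np_n=\frac12[y(x,\epsilon)-y(-x,-\epsilon)]$. The two solutions are then $\pm p-\epsilon p'/(2p)$, and

$$p^2=U+\epsilon^2\left(\frac{p''}{2p}-\frac{3p'^2}{4p^2}\right).\tag{9}$$

The coefficients of $\ln(p/y_0)$ vanish at infinity, so $p_{n+1}$ may replace $y_{n+1}$ in Eq. (8). Moreover, $p_{n+1}(-x)=(-1)^np_{n+1}(x)$. Opening a small counterclockwise loop around $x=0$ onto the lines ${\rm Re}\,x=\pm1/2$, we get

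$$\lambda\oint p\,dx=-2\pi i\lambda+2i\phi_{\rm o},\qquad\phi_{\rm o}\equiv\sum_{n\ {\rm odd}}\phi_n\lambda^{-n}.\tag{10}$$

### B. Geodesic part of the phase

Each $f_j$ enters $U$ with a factor $\epsilon^j$. By Eq. (9), $f_n$ and $f_{n+1}$ therefore enter $p_{n+1}$ only through the geodesic momentum $-\sqrt{1-\xi^2}/(x\sqrt f)$, where $\xi=xN$. Lagrange inversion gives

$$\frac{dx}{x\sqrt f}=\frac{d\xi}{\xi}\sum_{j\ge0}\Big(\frac{k\epsilon}{\xi}\Big)^j\,[u^j]\big(N^jf^{-1/2}\big),$$

where $[u^j]$ extracts a Taylor coefficient. This change of variable produces no boundary terms at order $\epsilon^2$ or higher. Wrapping $L$ around the cut $\xi\ge1$, we find

$$\phi_n=2k^{n+1}I_n\,[u^{n+1}]\big(N^{n+1}f^{-1/2}\big)+(\text{a polynomial in }f_1,\dots,f_{n-1}),\tag{11}$$

with $I_n=\int_0^1t^{n-1}\sqrt{1-t^2}\,dt$.

The coefficient of $f_{n+1}$ in $\phi_n$ is $-k^{n+1}I_n[1+(n+1)\omega^2/k^2]\neq0$. Hence *$M$ and the $\phi_n$ determine all the $f_j$.*

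For $n=1$ the polynomial in Eq. (11) is a constant. It vanishes by Eq. (10), because $p_2$ is regular at $x=0$ when $f\equiv1$. Thus

$$\phi_1=\frac\pi4\left[(3\omega^2-\mu^2)(5M^2-f_2)+2\mu^2M^2\right],\tag{12}$$

which is positive when $f_2<5M^2$.

### C. Monodromy at infinity

The odd part $\phi_{\rm o}$ is governed by the monodromy around $r=\infty$, whose role in BH scattering is known from Refs. [15, 16]. Put $\eta=r\sqrt f$, $d\zeta=-dr/\eta$ and $w=v/\sqrt\eta$. Then

$$w_{\zeta\zeta}=(\lambda^2+q)w,\qquad q=-\frac14+\mu^2r^2-\frac{\omega^2r^4}{\eta^2}+\frac{(\sqrt\eta)_{\zeta\zeta}}{\sqrt\eta}.\tag{13}$$

Near infinity $e^{\zeta}$ is a conformal coordinate, so $\zeta=\zeta_0+it$, $0\le t\le2\pi$, describes a large loop in the complex $r$ plane. On it Eq. (13) is Hill's equation $-w_{tt}+\hat qw=\lambda^2w$. The complex potential $\hat q(t)=-q(\zeta_0+it)$ is $2\pi$-periodic and holomorphic in a strip about the real axis.

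We use the transformation operator of Ref. [17], Sect. 1.2. The solution with initial data $(1,i\lambda)$ is $e^{i\lambda t}+\int_{-t}^tH(t,t')e^{i\lambda t'}dt'$, where $H(t,t')=\mathcal H(\frac{t+t'}2,\frac{t-t'}2)$ and

$$\mathcal H(a,b)=\frac12\int_0^a\hat q(a')\,da'+\int_0^a\!\!\int_0^b\hat q(a'+b')\,\mathcal H(a',b')\,db'da'.$$

Picard iteration converges for $a$ and $b$ in a strip, so $H$ is real analytic on $\mathbb R^2$. Let $H_{\rm e}$ and $H_{\rm o}$ be its even and odd parts in $t'$. After one integration by parts, the trace of the monodromy is

$$\Delta(\lambda)=2\cos2\pi\lambda+\int_{-2\pi}^{2\pi}K(t)e^{i\lambda t}dt,\tag{14}$$

where

$$K(t)=H_{\rm e}(2\pi,t)+H_{\rm o}(2\pi,2\pi)+\int_t^{2\pi}\partial_1H_{\rm o}(2\pi,t')\,dt'.$$

The function $K$ is even and real analytic on $\mathbb R$.

We can also compute $\Delta$ on a small closed curve around $x=0$ on which ${\rm Re}\,X$ is constant. Such curves exist because $e^X$ is a conformal coordinate at the origin. For real $\lambda\to\infty$, the truncated WKB solutions, normalized at one point of the curve, are bounded above and below along it. By variation of constants they give the monodromy to every order in $\epsilon$. The factors $p^{-1/2}$ and $\sqrt\eta$ both change sign around the loop, so Eq. (10) gives

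$$\Delta\sim e^{-2\pi i\lambda}W+e^{2\pi i\lambda}W^{-1},\qquad W=e^{2i\phi_{\rm o}}.$$

For a function $g$ analytic at $0$, define the formal series $\mathcal L[g]=\sum_{n\geq0}g^{(n)}(0)(i/\lambda)^{n+1}$. Comparison with the endpoint expansion of Eq. (14) yields

$$W^{\pm1}=1+\mathcal L[K_\pm],\qquad K_\pm(t)=\pm K(t\mp2\pi).\tag{15}$$

## III. Partial-waves approach

### A. Scalar field inside the barrier

Let $v_+\sim e^{ikr}(kr)^{i\gamma}$ be the outgoing solution. This asymptotic form holds throughout the first quadrant of the $r$ plane [13]. On the real axis let $v_-=\bar v_+$. The *in* mode satisfies

$$\Psi\sim T_le^{-i\omega r_\star}\quad(r\to r_h),\qquad\sqrt f\,\Psi=v_-+R_lv_+,$$

and we set $S_l=e^{2i\delta_l}=(-1)^{l+1}R_l$. Flux conservation gives

$$1-|S_l|^2=(\omega/k)|T_l|^2>0.\tag{16}$$

We need the following property. For each fixed $r_0>r_h$ and all large $l$,

$$d|\Psi|/dr>0\qquad\text{on }r_0\le r\le\lambda/2k.\tag{17}$$

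Since $f'/f\to+\infty$ at $r_h$, the potential increases on a neighborhood of the horizon that is the same for all large $l$. It reaches $\omega^2$ at a point $r_t$ that tends to $r_h$, and it exceeds $\omega^2$ on $(r_t,\lambda/2k]$.

Divide $\Psi$ by $T_l$, put $\rho=|\Psi|$, and let dots denote $d/dr_\star$. The quantity $|\dot\Psi|^2+(\omega^2-V)\rho^2$ starts at $2\omega^2$ and has derivative $-\dot V\rho^2$. Hence $\dot\rho\ge-\sqrt2\,\omega$ at $r_t$. Flux conservation also gives

$$\ddot\rho=(V-\omega^2)\rho+\omega^2\rho^{-3},$$

which is positive on $(r_t,\lambda/2k]$. For large $l$ we have $V\ge2\omega^2$ on the interval of tortoise length $2/\omega$ ending at $r_0$. There $\ddot\rho\ge\omega^2$, so $\dot\rho$ gains at least $2\omega$. This proves Eq. (17).

### B. Phase shifts

Truncate $y$ at order $n_*=\lfloor c\lambda\rfloor$, with $c$ small, and call the sum $y_*$. By Eq. (7), the residual $\mathcal R=U-\epsilon y_*'-y_*^2$ is $O(e^{-c\lambda}|x|^{-2})$ on $L$.

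Let $v_*=\exp(\lambda\int y_*dx)$, normalized like $v_+$ at $1/2+i\infty$. On the upper half of $L$, the ratio of $|v_*|$ to $e^{-\lambda{\rm Re}X}$ is bounded above and below, uniformly in $\lambda$. Moreover, ${\rm Re}\,X$ increases upwards at the rate ${\rm Im}\,y_0$, which is positive for ${\rm Im}\,x>0$ and tends to $1$. The bracket in the Volterra equation

$$\frac{v_+}{v_*}(x)=1+\lambda^2\int_x^{\frac12+i\infty}\left[\int_x^{x'}\frac{v_*(x')^2}{v_*(x'')^2}\,dx''\right]\mathcal R(x')\,\frac{v_+}{v_*}(x')\,dx'$$

is therefore uniformly bounded. By iteration, $v_+/v_*-1$ and its derivative are $O(e^{-c\lambda})$. Since $X+ix\to i\pi/2$ at the upper end of $L$, at $x=1/2$ we obtain

$$v_+=\lambda^{i\gamma}\exp\Big[\lambda\big(\tfrac{i\pi}{2}-X(\tfrac12)\big)+C_0-\sum_{n=2}^{n_*}\epsilon^{n-1}\!\int_{1/2}^{\frac12+i\infty}\!y_n\,dx\Big]\big(1+O(e^{-c\lambda})\big).\tag{18}$$

The constant $C_0$ comes from $y_1$ and depends only on $M$, $\omega$ and $\mu$. Since $X(1/2)<0$, this value is exponentially large.

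Let $\mathfrak m$ and $\mathfrak m_\pm$ be the values of $\epsilon v_x/v$ at $x=1/2$ for the *in* mode and for $v_\pm$. Then

$$R_l=-\frac{v_-}{v_+}\,\frac{\mathfrak m-\mathfrak m_-}{\mathfrak m-\mathfrak m_+}.$$

We have $\mathfrak m_+=-\sqrt3+O(\epsilon)$, while ${\rm Re}\,\mathfrak m\ge-C\epsilon^2$ by Eq. (17). The Wronskian gives $|\mathfrak m_+-\mathfrak m_-|=2/|v_+|^2$. The last fraction is thus $1+O(e^{-c\lambda})$, and

$$S_l=\lambda^{-2i\gamma}\exp\Big(i\sum_{n=0}^{n_*-1}\phi_n\lambda^{-n}\Big)+O(e^{-c\lambda}),\tag{19}$$

where the real constant $\phi_0$ depends only on $M$, $\omega$ and $\mu$.

Define $a_n$ by the formal identity $\sum a_n\lambda^{-n}=\exp(i\sum\phi_n\lambda^{-n})$, and put $\nu_n=n+2i\gamma$. We use two standard facts about series with coefficients $O(C^nn!)$ [14]. First, the sum truncated at $n\approx c\lambda$ equals the Laplace integral of its Borel transform over a short interval, up to an exponentially small error. Second, this correspondence respects products and exponentials. They turn Eq. (19) into

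$$S_l=\int_0^\tau e^{-\lambda t}\beta(t)\,dt+e_l,\qquad\beta(t)=\sum_{n\ge0}a_n\frac{t^{\nu_n-1}}{\Gamma(\nu_n)},\qquad e_l=O(e^{-c\lambda}),\tag{20}$$

for any sufficiently small $\tau>0$. The series for $\beta$ converges. Here and below, endpoint singularities $t^{-1\pm2i\gamma}$ are understood as finite parts, that is, by analytic continuation in the exponent.

### C. Scattering cross section

For $\theta>0$ the SCS is

$$\sigma(\theta)\equiv\frac{d\sigma}{d\Omega}=\frac{|F(\theta)|^2}{4k^2},\qquad F=\sum_l(2l+1)S_lP_l(\cos\theta),\tag{21}$$

with the series summed in the sense of Abel. We also use the auxiliary sum $D(\theta)=2\sum_lS_l\sin\lambda\theta$. With $s=\sin(\theta/2)$ and $z=\sinh(t/2)$, the generating functions are

$$\sum_l(2l+1)P_l\,e^{-\lambda t}\,dt=\frac{z\,dz}{(z^2+s^2)^{3/2}},\qquad2\sum_l\sin\lambda\theta\;e^{-\lambda t}\,dt=\frac{2s\,dz}{z^2+s^2}.\tag{22}$$

Thus $F$ and $D$ are integrals of $\beta$ against these kernels, plus exponentially convergent sums over $e_l$. Both are real analytic for $0<\theta<2\pi$.

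Let $z_0=\sinh(\tau/2)$ and $0<s<z_0$. Writing $\int_0^{z_0}=\int_0^\infty-\int_{z_0}^\infty$ for $0<{\rm Re}\,\nu<2$ and continuing in $\nu$, we get

$$\int_0^{z_0}\frac{z^{\nu}\,dz}{(z^2+s^2)^{3/2}}=\frac{\Gamma(\frac{\nu+1}2)\Gamma(1-\frac\nu2)}{\sqrt\pi}\,s^{\nu-2}+\sum_{j\ge0}\binom{-3/2}{j}\frac{z_0^{\nu-2j-2}}{\nu-2j-2}\,s^{2j},$$

$$\int_0^{z_0}\frac{2s\,z^{\nu-1}dz}{z^2+s^2}=\frac{\pi s^{\nu-1}}{\sin(\pi\nu/2)}+2\sum_{j\ge0}(-1)^j\frac{z_0^{\nu-2j-2}}{\nu-2j-2}\,s^{2j+1}.$$

For $\nu=\nu_n$ we have $|\nu-2j-2|\geq2\gamma$, and the leading coefficients grow at most polynomially in $n$. We may therefore expand $\beta$ in the powers $z^{\nu_n-1}$ and integrate term by term. The result is

$$F=s^{-2+2i\gamma}A(s)+B(s^2),\tag{23}$$

with $A$ and $B$ analytic at the origin. Since $t/z$ is even in $z$, the duplication formula gives

$$A(s)=\sum_na_ng_ns^n\big[1+O(s^2)\big],\qquad g_n=\frac{\Gamma(1-n/2-i\gamma)}{\Gamma(n/2+i\gamma)}\ne0,\tag{24}$$

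where each bracket is a series in $s^2$ that depends only on $n$ and $\gamma$.

In the singular part of $D$, each factor $z^2$ becomes $-s^2$, which turns $t/z$ into $\theta/s$. Writing $B=\sum_j\binom{-3/2}{j}b_js^{2j}$, we obtain

$$D=\sum_nd_n\frac{\theta^{\nu_n-1}}{\Gamma(\nu_n)}+2\sum_j(-1)^jb_js^{2j+1},\qquad d_n=\frac{\pi a_n}{\sin(\pi\nu_n/2)}.\tag{25}$$

The same numbers $b_j$ occur in $B$ and in $D$. For the integrals this is visible above. For the sums over $e_l$ it follows by expanding Eq. (22) in $s$ and comparing the coefficients of $e^{-\lambda t}$.

Equation (23) gives the exact form of the forward peak:

$$4k^2s^4\sigma=|A|^2+s^4|B|^2+2\,{\rm Re}\big(s^{2+2i\gamma}A\bar B\big).\tag{26}$$

The last term oscillates in $\ln s$ with period $\pi/\gamma$.

### D. Absorption forces the oscillation

We now prove that $B\not\equiv0$ for every admissible $f$ and every $\omega>\mu$. Suppose instead that $B\equiv0$. By Eq. (25), $\theta^{1-2i\gamma}D$ is then real analytic on $[0,2\pi)$.

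Let $D_0$ be the finite-part distribution equal to $D$ on $[0,2\pi]$ and to zero elsewhere. It is symmetric about $\pi$. Because $S_{l+1}-S_l=O(1/l)$, the series for $sD$ converges in $L^2$, so $\int_0^{2\pi}D\sin\lambda\theta\,d\theta=2\pi S_l$. The Fourier transform of $D_0$ at $\pm\lambda$ is therefore $\pm2\pi iS_l$.

The convolution $J=D_0*\bar D_0$ is supported on $[0,4\pi]$, is symmetric about $2\pi$, and has Fourier transform $-4\pi^2|S_l|^2$ at $\pm\lambda$. Apply Poisson summation to $\sum_j(-1)^jJ(\theta+2\pi j)$, and use $\sum_l\cos\lambda\theta=0$ on $(0,2\pi)$. On that interval we find

$$J(\theta)-J(2\pi-\theta)=\mathcal T(\theta)\equiv4\pi\sum_l\big(1-|S_l|^2\big)\cos\lambda\theta.\tag{27}$$

By Eq. (19), $\mathcal T$ is real analytic on $\mathbb R$.

On the same interval $J(\theta)=\int_0^\theta D(\theta')\bar D(\theta-\theta')\,d\theta'$. Rescaling $\theta'$ by $\theta$ shows that $J$ is real analytic there. For small $\theta>0$ the Beta integral gives

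$$J=\sum_{n+n'\ge1}d_n\bar d_{n'}\frac{\theta^{n+n'-1}}{\Gamma(n+n')}.$$

Up to a common unimodular factor, the even and odd parts of $\sum a_n\lambda^{-n}$ are $\cos\phi_{\rm o}$ and $i\sin\phi_{\rm o}$. Therefore

$$\begin{aligned}|d_0|^2+\mathcal L[J]&=\Big(\sum_nd_n(i/\lambda)^n\Big)\Big(\sum_n\bar d_n(i/\lambda)^n\Big)=\pi^2\left(\frac{\cos\phi_{\rm o}}{\sinh\pi\gamma}-\frac{i\sin\phi_{\rm o}}{\cosh\pi\gamma}\right)^2\\&=\frac{\pi^2}{\sinh^22\pi\gamma}\left(2+e^{-2\pi\gamma}W+e^{2\pi\gamma}W^{-1}\right).\end{aligned}$$

By Eq. (15) and analyticity,

$$J(\theta)=\frac{\pi^2}{\sinh^22\pi\gamma}\left[e^{-2\pi\gamma}K(\theta-2\pi)-e^{2\pi\gamma}K(\theta+2\pi)\right],\qquad0<\theta<2\pi.\tag{28}$$

Insert this in Eq. (27). The resulting identity between $K$ and $\mathcal T$ extends to all real $\theta$. Let $E$ denote translation by $2\pi$. Since $K$ is even and $(1+E)\mathcal T=0$, we get

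$$(1-E^2)\left[E^2+(1+e^{-4\pi\gamma})E+1\right]K=0.\tag{29}$$

This polynomial in $E$ has four distinct roots, all of modulus one. Hence $K$ is a sum of four smooth functions, each of which $E$ multiplies by a phase. Their Fourier series give $K=\sum_jK_je^{i\kappa_jt}$, with $\sum|K_j|<\infty$ and with real, uniformly separated $\kappa_j$.

The transform $\mathcal L$ turns Volterra convolutions into products. Thus $WW^{-1}=1$ and Eq. (15) imply

$$K_+(t)+K_-(t)+\int_0^tK_+(t')K_-(t-t')\,dt'=0,$$

first near $t=0$ and then, by analyticity, for all $t$. The Laplace transform of this identity, continued meromorphically in its variable $\varsigma$, is

$$\Big(1+\sum_j\frac{K_je^{-2\pi i\kappa_j}}{\varsigma-i\kappa_j}\Big)\Big(1-\sum_j\frac{K_je^{2\pi i\kappa_j}}{\varsigma-i\kappa_j}\Big)=1.$$

The double pole at $\varsigma=i\kappa_j$ has coefficient $-K_j^2$, so every $K_j$ vanishes. Then $\mathcal T=0$ by Eqs. (27) and (28), and $|S_l|=1$ for all $l$. This contradicts Eq. (16), and so $B\not\equiv0$.

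## IV. Results

### A. Uniqueness of the metric

**Theorem.** *Fix $\omega>\mu\ge0$. Let $f$ and $\tilde f$ be admissible, with $f_2<5M^2$. If their SCSs agree on a set of angles with an accumulation point in $(0,\pi]$, then $\tilde r_h=r_h$ and $\tilde f=f$ on $[r_h,\infty)$.*

The proof has three steps. A tilde marks the quantities associated with $\tilde f$.

*(i) The ratio $\tilde A/A$ is even.* By analyticity the SCSs agree at all angles. Since $|g_0|=\gamma$, we have $s^4\sigma\to\gamma^2/4k^2$ as $s\to0$. Hence $\tilde\gamma=\gamma$, $\tilde M=M$ and $\tilde\phi_0=\phi_0$.

A combination of $1$, $s^{2i\gamma}$ and $s^{-2i\gamma}$ with constant coefficients tends to zero as $s\to0$ only if it vanishes. Applying this order by order to Eq. (26), we find that the oscillating terms agree separately:

$$A\bar B=\tilde A\,\bar{\tilde B}.$$

By Sect. III D, $B$ and $\tilde B$ are nonzero series in $s^2$. Therefore $\tilde A/A$ is even in $s$.

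*(ii) The metrics agree at large $r$.* Suppose that $n\ge1$ is the first index with $\delta\equiv\tilde\phi_n-\phi_n\ne0$. Put $\delta'=\tilde\phi_{n+1}-\phi_{n+1}$ and $G_j=g_j/g_0$. By Eq. (24), $\tilde A/A-1$ starts with $i\delta G_ns^n$, so $n=2m$ is even.

Next, $\tilde a_{n+1}-a_{n+1}=a_0(i\delta'-\delta\phi_1)$ and $A=a_0g_0(1+i\phi_1G_1s+\dots)$. It follows that

$$\frac{\tilde A}{A}=1+i\delta\,G_{2m}s^{2m}+G_{2m+1}\big[i\delta'+\delta\phi_1(\Pi_m-1)\big]s^{2m+1}+O(s^{2m+2}),\tag{30}$$

where, because $g_{j+2}/g_j=-(j/2+i\gamma)^{-2}$,

$$\Pi_m=\frac{G_1G_{2m}}{G_{2m+1}}=\prod_{j=0}^{m-1}\left(\frac{j+\frac12+i\gamma}{j+i\gamma}\right)^2.$$

Evenness requires the bracket in Eq. (30) to vanish. The numbers $\delta$, $\delta'$ and $\phi_1$ are real, and $\phi_1>0$ by Eq. (12). Hence we would need ${\rm Re}\,\Pi_m=1$. We show that in fact ${\rm Re}\,\Pi_m<1$ for all $m\ge1$ and $\gamma>0$.

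The function $\vartheta(t)=\arctan(t/\gamma)$ is increasing and strictly concave for $t>0$, and $\arg(t-i\gamma)=\vartheta(t)-\pi/2$. For $j\geq0$,

$$\vartheta(j+1)-\vartheta(j)<2\big[\vartheta(j+\tfrac12)-\vartheta(j)\big]<2\big[\vartheta(j+1)-\vartheta(j)\big].\tag{31}$$

Summing over $j<m$ gives $\vartheta(m)\le\arg\bar\Pi_m\le2\vartheta(m)$. The increment

$$\bar\Pi_{m+1}-\bar\Pi_m=\bar\Pi_m\,\frac{m+\frac14-i\gamma}{(m-i\gamma)^2}$$

has argument $\arg\bar\Pi_m+\pi/2+\vartheta(m+\frac14)-2\vartheta(m)$, which therefore lies in $(\pi/2,\pi)$. So ${\rm Re}\,\Pi_m$ decreases strictly from $\Pi_0=1$.

This contradiction shows that $\tilde\phi_n=\phi_n$ for all $n$. By Sect. II B, $\tilde f=f$ for $r\ge R$, with $R$ large enough. Also $\tilde A=A$, whence $\tilde B=B$ and $\tilde F=F$. By Eq. (19) the Legendre series of $\tilde F-F$ converges uniformly, so $\tilde S_l=S_l$ for every $l$.

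*(iii) The metrics agree down to the horizon.* We use Eq. (13) on the real axis, with $\zeta=0$ at $r=R$ and $\zeta$ increasing inwards. The two *in* modes coincide for $r\ge R$, so they have the same value of $w_\zeta/w$ at $\zeta=0$. Fix $0<\zeta_1<\zeta_2$, with $\zeta_2$ outside both horizons.

Let $w_D$ and $w_N$ be the real solutions with data $(w,w_\zeta)=(0,-1)$ and $(1,0)$ at $\zeta_2$. For large $\lambda$ we have $w_D(0)\sim e^{\lambda\zeta_2}/2\lambda$ and $w_N(0)\sim e^{\lambda\zeta_2}/2$. Normalize the *in* mode by $w(\zeta_2)=1$, so that $w=w_N-w_\zeta(\zeta_2)\,w_D$. Equation (17) gives ${\rm Re}\,w_\zeta(\zeta_2)\le C$, and hence $|w(0)|\ge ce^{\lambda\zeta_2}$. With $\mathfrak m_D=\partial_\zeta w_D(0)/w_D(0)$, the Wronskian gives

$$\frac{w_\zeta(0)}{w(0)}-\mathfrak m_D=\frac1{w(0)w_D(0)}=O(\lambda e^{-2\lambda\zeta_2}).\tag{32}$$

We now use two theorems of Simon (Ref. [18], Theorems 1.4 and 1.5). For an integrable potential $q$ on $[0,\zeta_2]$ there is an integrable function $\mathcal A$ such that, for every $\varepsilon>0$,

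$$\mathfrak m_D=-\lambda-\int_0^{\zeta_1}\mathcal A(t)e^{-2\lambda t}dt+O\big(e^{-2(\zeta_1-\varepsilon)\lambda}\big)\qquad(\lambda\to\infty).$$

Moreover, $\mathcal A$ on $[0,\zeta_1]$ determines $q$ on $[0,\zeta_1]$.

By Eq. (32), the moments $\int_0^{\zeta_1}(\mathcal A-\tilde{\mathcal A})e^{-(2l+1)t}dt$ are $O(e^{-2(\zeta_1-\varepsilon)l})$. Their generating function

$$\int_0^{\zeta_1}\frac{(\mathcal A-\tilde{\mathcal A})\,e^{-t}\,dt}{1-\varsigma e^{-2t}}$$

is thus holomorphic for $|\varsigma|<e^{2\zeta_1}$. It is a Cauchy integral with no jump across $1<\varsigma<e^{2\zeta_1}$, so $\tilde{\mathcal A}=\mathcal A$ almost everywhere. Consequently $\tilde q=q$ on $[0,\zeta_1]$.

Given $q(\zeta)$, its definition in Eq. (13) and the relation $r_\zeta=-\eta$ form a system of ordinary differential equations for $r$ and $\sqrt\eta$. The system is regular while $\eta>0$, and both metrics have the same data at $\zeta=0$. Hence $r$ and $f=\eta^2/r^2$ agree on $[0,\zeta_1]$. Letting $\zeta_1$ approach the first of the two horizons, we find that both metric functions vanish there. This completes the proof.

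### B. Limits to the similarity of ABG and RN BHs

By the theorem, a charged ABG BH and an RN BH never have the same SCS on an interval of angles. This holds for all masses and charges, at every frequency and for every field mass. We now quantify the difference in the setting of Ref. [3], where $\mu=0$ and $\gamma=2M\omega$.

Write $G_1=e^{i\chi}/(i\gamma)$. The product formula for the Gamma function gives

$$\chi=2\arg\frac{\Gamma(1+i\gamma)}{\Gamma(\frac12+i\gamma)}=2\sum_{j\ge0}\big[\vartheta(j+1)-\vartheta(j+\tfrac12)\big],$$

and $0<\chi<\pi/2$ by Eq. (31). From Eqs. (12), (24) and (26),

$$\sigma=\frac{M^2}{s^4}\left[1+\frac{3\pi\omega}{4M}(5M^2-f_2)\,s\cos\chi+O(s^2)\right].\tag{33}$$

The correction is exact in the frequency. An analogous factor $\cos\chi$ appears in small-angle Mott scattering [19].

Unequal masses show up at leading order. For equal masses,

$$\frac{\sigma^{\rm ABG}}{\sigma^{\rm RN}}=1+\frac{3\pi\omega}{4M}\big(Q_{\rm RN}^2-Q_{\rm ABG}^2\big)\,s\cos\chi+O(s^2).\tag{34}$$

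The glory-matched pairs of Ref. [3] have unequal charges, so they separate already at first order in $\theta$. For the pair with $Q_{\rm ABG}=0.4\,Q_{\rm ext}$ and $Q_{\rm RN}=0.3509M$, we have $Q_{\rm RN}^2-Q_{\rm ABG}^2\approx0.059M^2$. At high frequency $\cos\chi\simeq1/(4\gamma)$, and the coefficient of $s$ tends to about $0.017$. This small value is consistent with the close agreement reported there.

The remaining case is that of equal masses and equal charges. Here

$$f^{\rm ABG}-f^{\rm RN}=\frac{3MQ^2}{r^3}-\frac{2Q^4}{r^4}+O(r^{-5}).$$

Let $\hat Q=Q/M$, and let the tilde refer to ABG. With $I_2=1/3$ and $I_3=\pi/16$, Eqs. (11) and (12) give

$$\phi_1=\frac{3\pi}{16}(5-\hat Q^2)\gamma^2,\qquad\tilde\phi_2-\phi_2=-\frac{\hat Q^2\gamma^3}{2},\qquad\tilde\phi_3-\phi_3=-\frac{5\pi}{256}\hat Q^2(21-2\hat Q^2)\gamma^4.$$

Equation (30) is an algebraic consequence of Eq. (24), and it applies with $m=1$. Its ingredients are

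$$G_2=\frac1{\gamma^2},\qquad G_3=\frac{ie^{i\chi}}{\gamma(\frac12+i\gamma)^2},\qquad\Pi_1-1=-\frac{\frac14+i\gamma}{\gamma^2}.$$

Its bracket equals $\pi\hat Q^2\gamma^3\Lambda/256$, with

$$\Lambda=6(5-\hat Q^2)+i\gamma(15-14\hat Q^2).$$

Since $G_2$ is real, the term of order $s^2$ changes only the phase of $A$. The leading difference between the two metrics is therefore hidden from the non-oscillating part of the SCS, $\sigma_0=(s^{-4}|A|^2+|B|^2)/4k^2$, at the order where one would expect it. It appears one order later:

$$\frac{\sigma_0^{\rm ABG}}{\sigma_0^{\rm RN}}=1+\Xi\,s^3+O(s^4),\qquad\Xi=\frac{\pi\hat Q^2\gamma^2|\Lambda|}{32(1+4\gamma^2)}\sin\psi,\tag{35}$$

where $\psi=2\arctan2\gamma-\chi-\arg\Lambda$.

This coefficient never vanishes for $Q\neq0$. Indeed,

$$2\arctan2\gamma-\chi=2\sum_{j\ge1}\big[\vartheta(j+\tfrac12)-\vartheta(j)\big]$$

lies between $\arctan\gamma$ and $2\arctan\gamma$ by Eq. (31), while $0<\arg\Lambda<\arctan\gamma$. Hence $0<\psi<\pi$ and $\Xi>0$. At high frequency $\Xi\to3\pi\hat Q^2(25+6\hat Q^2)/512$.

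The oscillating terms of Eq. (26) have zero mean in $\ln s$ at each order, so they cannot cancel the term $\Xi s^3$. Combining the three cases, for a charged ABG BH and *any* RN BH we obtain

$$\limsup_{\theta\to0}\ \frac{1}{\sin^3(\theta/2)}\left|\frac{\sigma^{\rm ABG}}{\sigma^{\rm RN}}-1\right|\ \ge\ \Xi\ >\ 0,\tag{36}$$

at every frequency and for all charges up to the extreme value.

## V. Final Remarks

We have shown that the scalar SCS at a single frequency determines the exterior of an admissible BH with $f_2<5M^2$. The forward amplitude is the sum of a singular part and a regular part, and absorption prevents the regular part from vanishing. Their interference fixes the phase shifts, and the phase shifts fix the metric. The similarity between regular and standard BHs found numerically in Refs. [3–5] can therefore never become exact, even on a small interval of angles, unless the exteriors coincide.

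For ABG and RN BHs, Eqs. (34)–(36) say how close the two SCSs can be at small angles. Matching the glory impact parameters leaves a relative difference of first order in $\theta$. Matching the charges postpones the non-oscillating difference to third order, and no choice of RN parameters does better.

The theorem concerns exact data. We have not derived a stability estimate, and distinguishing these BHs with noisy data may still be difficult. Metrics with two independent radial functions, tails that are not analytic in $1/r$, and rotating BHs are not covered.

## Data availability statement

This work is analytical, and no data were generated.
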